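\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}

\newtheorem{introthm}{Theorem}
\newtheorem{introconj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
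\numberwithin{equation}{section}

\begin{document}

\title{On minimal models and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30, Secondary 14E18, 14B05.}

\begin{abstract}
A variety which is not of general type may have infinitely many minimal models. From dimension four on, these can have different singularities. In this article, we bound the regional fundamental groups at the hyperquotient points of all of them, in every dimension and with no assumption on the remaining singular points. The bound depends only on the dimension and the Hodge numbers of one fixed resolution. The proof uses an intersection theory on spaces of arcs. It also reduces the termination of flops between minimal models to a local statement about a single terminal singularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

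The regional fundamental group of a klt singularity is the fundamental group of the smooth locus of a small neighborhood. It is finite~\cite{Xu14,Bra21}, and its order bounds the index of every $\qq$-Cartier Weil divisor at the point. In~\cite{Mor21}, Moraga proposed to approach the termination of flips by bounding these groups along the minimal model program. Such a bound makes the minimal log discrepancies discrete. By Shokurov's argument~\cite{Sho04}, this gives termination once minimal log discrepancies are known to be lower semicontinuous.

There has been much progress since. Landi has obtained the lower semicontinuity~\cite{Lan26}. Han, Qi, and Zhuang bounded the local volumes, and hence the fundamental groups, along any minimal model program of general type~\cite{HQZ25}. Hashizume deduced that these programs terminate~\cite{Has26}. Hacon and Wang, building on preprints of OpenAI, bounded the Cartier index along a program with scaling of a K\"ahler class and proved its termination~\cite{HW26}. In each of these bounds, a fixed big class controls all the models at once.

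The aim of this article is to bound fundamental groups when no such class is available. The basic case is that of the minimal models of a variety which is not of general type, for instance, of a Calabi--Yau variety. The minimal models of a variety are expected to be finite in number up to isomorphism~\cite{Kaw97}. This predicts the following statement.

\begin{introconj}\label{conj:bounded}
Let $X$ be a minimal model. Then, the orders of the regional fundamental groups at all the points of all the minimal models birational to $X$ are bounded above.
\end{introconj}

The conjecture holds for varieties of general type~\cite{BCHM10}. It holds in dimension three, where flops preserve the singularities~\cite{Kol89}. In higher dimensions, a flop can turn a smooth variety into one with non-trivial fundamental groups (Example~\ref{ex:flop}). If a model has only quotient singularities, its groups can be bounded through orbifold cohomology, by the work of Yasuda~\cite{Yas04}. That argument is global. In the presence of other singularities, the stringy invariants have terms of both signs, and they give no bound even at the quotient points.

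A singularity is \emph{hyperquotient} if, \'etale locally, it is the quotient of a local complete intersection by a finite group acting freely in codimension one. Our first theorem proves Conjecture~\ref{conj:bounded} at all such points. For a smooth projective variety $Y$, we write
\[
b(Y):=\sum_k \dim N^k(Y)_\qq\leq \sum_k h^{k,k}(Y),
\]
where $N^k(Y)$ is the group of cycles of codimension $k$ modulo numerical equivalence. A minimal model is \emph{good} if its canonical divisor is semiample. According to~\cite[Corollary 1.2]{HW26}, every minimal model is good.

\begin{introthm}\label{thm:groups}
Let $n$ and $b$ be positive integers. There exists a constant $\rho(n,b)$ with the following property. Let $X$ be a good minimal model of dimension $n$ which has a resolution $Y$ with $b(Y)\leq b$. Let $X'$ be any minimal model birational to $X$, and let $x\in X'$ be a hyperquotient point. Then, we have that
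\[
|\pi_1^{\rm reg}(X';x)|\leq \rho(n,b),
\]
and every Weil divisor on $X'$ has Cartier index at most $b$ at $x$.
\end{introthm}

We deduce this from an explicit inequality. The hyperquotient locus of $X'$ is the coarse space of a canonical Deligne--Mumford stack. We call the irreducible components of its inertia stack the \emph{sectors} of $X'$. For instance, an isolated quotient point with group $G$ gives one sector for each non-trivial conjugacy class of $G$.

\begin{introthm}\label{thm:sectors}
Let $X$ be a good minimal model and let $Y$ be a resolution of $X$. Then, every minimal model birational to $X$ has at most $b(Y)$ sectors.
\end{introthm}

In particular, the number of isolated quotient points is bounded as well. The global part of the proof needs no assumption on the singularities. It concerns \emph{degree functions} (Definition~\ref{def:degree}). These assign a number to each family of arcs of finite codimension which is invariant under the rotation of the parameter. They obey B\'ezout's rule, with log discrepancy in the role of codimension.

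\begin{introthm}\label{thm:degrees}
Let $X$ be a good minimal model and let $Y$ be a resolution of $X$. Let $X'$ be a minimal model birational to $X$. Then, every finite subset of $X'$ has an affine neighborhood whose space of degree functions has dimension at most $b(Y)$.
\end{introthm}

We prove that every sector carries a degree function. We expect the same for arbitrary terminal singularities, in the following form.

\begin{introconj}\label{conj:local}
Let $M$ be an affine terminal variety with $K_M\sim_\qq 0$. Let $D$ be a $\qq$-Cartier Weil divisor which has index $r$ at some point. Then, for each integer $k$, there is a non-zero degree function on $M$ supported on the families of arcs whose order along $D$ is $k/r$ modulo $\zz$.
\end{introconj}

Our last theorem is the application to termination.

\begin{introthm}\label{thm:flops}
Let $X$ be a good minimal model of dimension $n$ and let $D$ be an effective divisor on $X$. Then, a sequence of $D$-flops terminates in each of the following cases:
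\begin{enumerate}
\item all the points of the flopping loci are hyperquotient, or
\item Conjecture~\ref{conj:local} holds in dimension $n$.
\end{enumerate}
\end{introthm}

We have not been able to prove Conjecture~\ref{conj:local} beyond hyperquotient points. Thus, this article does not settle Conjecture~\ref{conj:bounded} or the termination of flops in general.

We close with a sketch of the proof of Theorem~\ref{thm:degrees}. The varieties $X'$ and $Y$ share an affine open set $U$. We study small discs in $U$ with poles at several moving points, and we record what happens when the poles collide. This gives linear equations on functions of arcs, with one parameter for each boundary divisor. A degree function solves these equations when some of the parameters vanish. A connection allows us to deform it to non-zero values of the parameters. On a smooth model, a solution is determined by finitely many of its values, through formulas which do not depend on the polarization. Since the canonical divisor is relatively trivial, these formulas carry solutions from the ample cone of $X'$ to the ample cone of $X$.

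Several ideas come from elsewhere. The equations imitate Givental's description of quantum cohomology by semi-infinite cycles on the loop space~\cite{Giv95}. The deformation by boundary divisors is modeled on~\cite{BSV22}. McLean compared smooth Calabi--Yau varieties through the Floer theory of a common affine open set~\cite{McL20}. The spaces of discs come from Drinfeld's proof of the formal arc theorem~\cite{Dri02}. The estimates for jets of hyperquotient singularities follow~\cite{EM04,NS22}. We use no Gromov--Witten theory or Floer theory.

\section{Preliminaries}

In this section, we recall some facts on minimal models and arcs, and we define degree functions. We work over $\cc$. Resolutions are projective.

\subsection{Minimal models and sectors}

A \emph{minimal model} is a projective $\qq$-factorial terminal variety with nef canonical divisor. Birational minimal models are isomorphic in codimension one and have the same discrepancies~\cite{KM98}. If one of them is good, then all of them are good, and they map to the same canonical model.

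Let $M$ be a terminal variety and let $\widetilde M/G\to M$ be a hyperquotient chart. Then, $\widetilde M$ is terminal, so it is smooth in codimension two. By purity~\cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}, every quasi-\'etale cover of $\widetilde M$ is \'etale. Hence, the stabilizers of $G$ are the regional fundamental groups of $M$. For the same reason, the charts glue to a Deligne--Mumford stack over the hyperquotient locus, which is an open set.

\begin{definition}
A \emph{sector} of $M$ is an irreducible component of the inertia stack of this stack. In a chart, it is represented by an element $g\in G$ and an irreducible component of the fixed locus $\widetilde M^g$. We count the component of the identity as a sector.
\end{definition}

\subsection{Cylinders}

In this subsection, $M$ is a terminal variety, $Y\to M$ is a resolution, and $M_\infty$ is the scheme of arcs of $M$.

\begin{definition}
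A \emph{cylinder} of $M$ is the generic point $C$ of the preimage in $Y_\infty$ of an irreducible subvariety of a jet scheme of $Y$. We regard $C$ as a point of $M_\infty$. We write $C(D)$ for the order of the arc $C$ along a $\qq$-Cartier divisor $D$, and similarly for rational functions. We set
\[
c_M(C):=\codim(C,Y_\infty)+C(K_{Y/M}).
\]
\end{definition}

Cylinders are the stable points of~\cite{Reg06,Reg09}. They do not depend on $Y$, nor do their residue fields $k(C)$. The number $c_M(C)$ is independent of $Y$ by the change of variables formula~\cite{DL99}. A prime divisor $w$ over $M$ gives a cylinder, its generic transversal arc, which we also denote by $w$. The number $c_M(w)$ is its log discrepancy.

\begin{lemma}\label{lem:cyl}
Let $C$ be a cylinder of $M$. Then, the following statements hold:
\begin{enumerate}
\item Every generization of $C$ is a cylinder, and the completed local ring of $M_\infty$ at $C$ is Noetherian.
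\item If $C$ lies in the closure $\overline V$ of a cylinder $V\neq C$, then there is a morphism from the spectrum of a discrete valuation ring to $\overline V$ which sends the closed point, but not the generic point, to $C$.
\item For each $\qq$-Cartier divisor $D$, there is a constant $a$, independent of $C$, for which $|C(D)|\leq a\,c_M(C)$.
\item If the center of $C$ is not the generic point, then $c_M(C)\geq 1$. Equality holds only for the prime divisors of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are due to Reguera~\cite{Reg06,Reg09}. For the others, take $Y$ to be a log resolution. The order of $C$ along a smooth divisor of $Y$ is at most $\codim(C,Y_\infty)$, and every exceptional divisor has positive coefficient in $K_{Y/M}$.
\end{proof}

\subsection{Degree functions}

The group $\mathbb G_m$ acts on arcs by rescaling the parameter $t$, so that the coefficients of $t^j$ have weight $j$. A cylinder is \emph{homogeneous} if its closure is invariant. We write $\wt(f)$ for the weight of a homogeneous function $f$.

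\begin{definition}
Let $V$ and $C$ be cylinders with $c_M(C)=c_M(V)+1$. A \emph{branch} of $V$ at $C$ is a normalized discrete valuation $\nu$ of $k(V)$ whose center on $M_\infty$ is $C$. For $f\in k(V)^\times$, we set
\[
\dv_M(f):=\sum_C\sum_\nu [k(\nu):k(C)]\,\nu(f)\,C.
\]
\end{definition}

If $M$ is smooth, this is the usual divisor of $f$. If $M$ is affine with $K_M\sim_\qq0$, the sum is finite by Lemma~\ref{lem:branches}.

Let $B$ be a smooth projective variety. A \emph{family of cylinders} over $B$ is an invariant irreducible closed subset $\cC\subset B\times Y_\infty$ pulled back from a finite level. We say that a cycle $\Gamma$ on $B$ is \emph{general} if it meets properly every member of a given countable collection of subvarieties of $B$. Every cycle is rationally equivalent to a general one. Indeed, the proof of Chow's moving lemma~\cite[Example 11.4.1]{Ful98} applies to a countable collection, if we use very general projections and translations. For $\Gamma$ general, we write $\cC\cdot\Gamma$ for the push-forward to $Y_\infty$ of the proper intersection of $\cC$ and $\Gamma\times Y_\infty$. The components of this intersection meet any prescribed dense open subset of $\cC$. So, for $\Gamma$ general, the result does not depend on $Y$.

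\begin{definition}\label{def:degree}
A function $\psi$ on homogeneous cylinders, extended linearly, is \emph{numerical} if for every family $\cC$ there is a countable collection $\cS_\cC$ so that $\psi(\cC\cdot\Gamma)=0$ whenever $\Gamma$ is numerically trivial and general with respect to $\cS_\cC$.

Let $M$ be affine with $K_M\sim_\qq 0$. A \emph{degree function} on $M$ is a complex valued numerical function $\psi$ for which
\[
\psi(\dv_M f)=\wt(f)\,\psi(V)
\]
for every homogeneous cylinder $V$ and every homogeneous $f\in k(V)^\times$.
\end{definition}

\section{Collisions of arcs}

In this section, we define the divisor of a function on a cylinder in a way that depends only on a set of divisorial valuations. Then, we compare it with the divisors computed on the different models.

\begin{notation}\label{not:setup}
We fix a terminal variety $M$, projective over an affine variety $S$, and a generator $\Omega$ of $\cO_M(mK_M)$. We write $c=c_M$. We fix an affine open set $U\subset M$ with an \'etale map $x\colon U\to\mathbb A^n$. A \emph{model} is a terminal variety which contains $U$ as a dense open set and is projective over $S$. All the models have the same cylinders. If $Y\supset U$ is open in a model, we write $\cP_Y$ for the set of prime divisors in $Y\setminus U$. We fix a finite set $\cP$ of divisors over $M$ with centers outside $U$, and we set $d_w:=c(w)-1$ for $w\in\cP$.
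\end{notation}

\subsection{Meromorphic discs}

Let $\bk=(k_w)$ be a tuple of non-negative integers and let $R$ be a $\cc$-algebra. Given monic polynomials $P_w\in R[t]$ of degree $k_w$, set $P=t\prod_w P_w$. Let $\cO_P$ be the $P$-adic completion of $R[t]$. We let $\cD_\bk(R)$ be the set of such tuples $(P_w)$ together with a homomorphism
\[
\gamma\colon \cO(U)\to \cO_P[1/P].
\]
The functor $\cD_\bk$ is the union of the subfunctors $\cD_{\bk,e}$ on which a fixed set of generators of $\cO(U)$ maps into $P^{-e}\cO_P$. It carries the rotation action, and $P_w(0)$ has weight $-k_w$.

If $P$ splits into coprime factors, then $\cO_P$ splits as a product. Hence, $\cD_\bk$ is \'etale locally a product, with one factor for each cluster of roots. We call this \emph{factorization}. The locus on which $P$ is a power of $t$ is the loop space $\cD_0$ of $U$. Every cylinder of $M$ is a point of $\cD_0$.

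\begin{lemma}\label{lem:discs}
The following statements hold:
\begin{enumerate}
\item Each $\cD_{\bk,e}$ is the product of a scheme of finite type and an affine space of countable dimension.
\item Let $\zeta\in \cD_{\bk,e}$ be a point which specializes to a cylinder $C\in\cD_0$. Let $C_0,\dots,C_p$ be its expansions at the distinct roots $0=t_0,\dots,t_p$ of $P$, and assume that they are arcs of $M$. Then, they are cylinders, and
\[
\codim(C,\overline\zeta)\leq c(C)-c(C_0)-\sum_{i=1}^p\,(c(C_i)-1).
\]
Equality holds if and only if $\zeta$ corresponds to the generic point of $\overline C_0\times\prod_{i\geq1}(\mathbb A^1\times\overline C_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the argument of~\cite{Dri02}. Write $U=\{\Phi(x,y)=0\}$, where the square matrix $\partial\Phi/\partial y$ has a polynomial inverse $\Psi$ on $U$. By Newton's method, there is a constant $a$ with the following property for $l\gg0$. A pair $(x,\bar y)$, with $\bar y$ truncated modulo $P^l$, comes from a solution if and only if
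\[
\Phi(x,\bar y)\equiv0 \bmod P^{l-a}\quad\text{and}\quad (\Psi\Phi)(x,\bar y)\equiv 0\bmod P^l.
\]
The solution is then unique. These are finitely many equations in finitely many $P$-adic coefficients. The remaining coefficients of $x$ are free.

A point of finite codimension in $\cD_{\bk,e}$ is pulled back from the level at which $x$ is known modulo $P^l$, for $l\gg0$. Define its dimension to be the dimension of its closure at this level, minus $nl\deg P$. This is additive under factorization. Write $\Omega=h\,(dx_1\wedge\dots\wedge dx_n)^{\otimes m}$, where $h$ is a unit on $U$. We apply the change of variables formula~\cite{DL99} to the generically finite map $x$. It shows that the arcs of $M$ which have finite codimension in some $\cD_{0,e}$ are exactly the cylinders, and that the dimension of a cylinder $C$ is $C(h)/m-c(C)$. The total order of the unit $\gamma(h)$ along $P=0$ is locally constant, so $C(h)=\sum_{i\geq0} C_i(h)$. The second statement follows by comparing $\overline\zeta$ with the product.
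\end{proof}

By the first statement, normalizations, divisors, and proper intersections of subvarieties of finite codimension can be computed on varieties of finite type.

\subsection{Collisions and branches}

\begin{definition}
Let $V$ be a cylinder and let $\bk\in\nn^\cP$. Consider the locus in $\cD_\bk$ where $P$ has simple roots, the expansion at $0$ is $V$, and the expansion at each root of $P_w$ is $w$. We write $[V]_\bk$ for its closure, which is irreducible. A \emph{collision of type $\bk$} from $V$ to $C$ is a prime divisor $\nu$ of the normalization of $[V]_\bk$ whose image lies in $\cD_0$ and has generic point $C$. For a non-zero rational function $g$ on $[V]_\bk$, we set
\[
\dv_\bk(g):=\sum_\nu[k(\nu):k(C)]\,\nu(g)\,C,
\]
where $\nu$ runs over the collisions of type $\bk$.
\end{definition}

Let $R$ be the completed valuation ring of a collision, with uniformizer $\epsilon$. Then, $\cO_P=R[[t]]$, and we obtain a map $\Spec R[[t]][1/P]\to U$. We call it the \emph{disc} of the collision. The functions on $S$ have no poles on the disc, so $C$ is a cylinder of $M$. By Lemma~\ref{lem:discs}, we have that
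\begin{equation}\label{eq:degree}
c(C)=c(V)+1+\sum_w k_wd_w.
\end{equation}

\begin{lemma}\label{lem:bubble}
Let $Y$ be a model. A collision of type $\bk$ from $V$ to $C$ determines an effective curve class $\beta$ on $Y$ over $S$ so that
\[
L\cdot\beta=V(L)+\sum_wk_w\,w(L)-C(L)
\]
for every $\qq$-Cartier divisor $L$ supported on $Y\setminus U$. Furthermore, $\beta=0$ if and only if the disc extends to a morphism $\Spec R[[t]]\to Y$.
\end{lemma}

\begin{proof}
Resolve the map $\Spec R[[t]]\dashrightarrow Y$ by blowing up points. Write $\dv(\epsilon)=W_0+W_1$, where $W_0$ is the strict transform and $W_1$ is exceptional. Let $\beta$ be the class of the image of $W_1$. The pull-back of $L$ has a horizontal part, of degree $V(L)+\sum k_ww(L)$ over $R$. Its exceptional part has intersection zero with $\dv(\epsilon)$. The intersection of the pull-back with $W_0$ is $C(L)$. This gives the formula. The class $\beta$ vanishes exactly when $W_1$ is contracted.
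\end{proof}

The next lemma uses that the singularities are terminal.

\begin{lemma}\label{lem:branches}
Let $Y\supset U$ be open in a model, with $\cP_Y\subset\cP$. Let $V\neq C$ be cylinders of $Y$. Then, the following statements hold:
\begin{enumerate}
\item If $C$ lies in the closure of $V$ in $Y_\infty$, then $c_Y(C)\geq c_Y(V)+1$.
\item The branches of $V$ at $C$ on $Y$ are in bijection with the collisions from $V$ to $C$ whose type is supported on $\cP_Y$ and whose disc extends to a morphism to $Y$. The bijection identifies the completed valuation rings. Away from $t=0$, the disc maps to the smooth locus of $Y$.
\item If $Y$ is an affine open subset of $M$ and $U=\{u\neq0\}$ for some $u\in\cO(Y)$, then $\dv_Y(f)=\sum_{\bk\in\nn^{\cP_Y}}\dv_\bk(f)$, and the sum is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a complete discrete valuation ring. Let $\Spec R[[t]]\to Y$ be a morphism with special arc $C$ and generic arc $C_0\neq C$. Let $P/t$ be the product of the distinct Weierstrass primes, other than $t$, in the preimage of $Y\setminus U$. This gives an $R$-point of a space of meromorphic discs. The difference $c-c_Y$ is the order along the $\qq$-Cartier divisor $\dv_Y(\Omega)/m$, and the total order along this divisor is the same on both fibers. So Lemma~\ref{lem:discs} gives
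\begin{equation}\label{eq:count}
1\leq c_Y(C)-c_Y(C_0)-\sum_{i\geq1}(c_Y(C_i)-1).
\end{equation}
Every summand is non-negative by Lemma~\ref{lem:cyl}(4). Hence, $c_Y(C)\geq c_Y(C_0)+1$. The first statement follows from Lemma~\ref{lem:cyl}(2), by induction on $c_Y(C)$.

Now, let $R$ be the completed valuation ring of a branch. Then, equality holds in~\eqref{eq:count} and every summand vanishes. So each $C_i$, with $i\geq1$, is a prime divisor of $Y$. Grouping the roots by these divisors, we obtain polynomials $P_w\in R[t]$. By the case of equality in Lemma~\ref{lem:discs}, the generic point of $\Spec R$ maps to the generic point of $[V]_\bk$, and $C$ has codimension one in $[V]_\bk$. Thus, the branch determines a collision.

Conversely, take a collision as in (2). Then, $c_Y(C)=c_Y(V)+1$, and the restriction of the collision to $k(V)$ is a multiple of a branch. The polynomials $P_w$ are determined by the morphism to $Y$. So they have coefficients in the completed valuation ring $R$ of this branch, and the map to $\cD_\bk$ is defined over $R$. Hence, the two completed valuation rings coincide, and the two constructions are inverse to each other.

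If $Y$ is affine, then its functions have no poles on a disc of type $\bk\in\nn^{\cP_Y}$. So every such disc extends. Finally, $\sum k_ww(u)=C(u)-V(u)$ is bounded by~\eqref{eq:degree} and Lemma~\ref{lem:cyl}(3), while every $w(u)$ is positive.
\end{proof}

\subsection{Relations and the connection}

From now on, cylinders and functions are homogeneous, unless they arise as generizations. We introduce a variable $q_w$ for each $w\in\cP$. For $f\in k(V)^\times$, we define the series
\[
\dv(f):=\sum_\bk q^\bk\dv_\bk(f),\qquad R(V,f):=\dv(f)-\wt(f)V.
\]
We call $R(V,f)$ a \emph{relation}. We also define operators on series of cylinders by
\[
\Theta_wV:=\sum_\bk q^\bk\dv_\bk(P_w(0)),\qquad \partial_w:=\frac{\partial}{\partial q_w}-q_w^{-1}\Theta_w.
\]
Here, $\Theta_w$ is linear in the variables $q$. Note that $\Theta_wV$ is divisible by $q_w$.

\begin{lemma}\label{lem:reciprocity}
Let $f,h\in k(V)^\times$. Then, the following statements hold:
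\begin{enumerate}
\item We can write
\[
\wt(h)R(V,f)-\wt(f)R(V,h)=\sum_\nu q^{\bl}R(C,f_\nu),
\]
where $\nu$ runs over collisions, of type $\bl$, from $V$ to $C$. If $\nu(h)=0$ and the residue of $h$ lies in $k(C)$, then $f_\nu$ is a power of this residue.
\item The series $\partial_wR(V,f)$ is a sum of relations with monomial coefficients.
\end{enumerate}
In both sums, each monomial occurs finitely many times.
\end{lemma}

\begin{proof}
Let $g$ be either $h$ or $P_w(0)$. Consider a prime divisor of $[V]_\bk$ over which $f$ or $g$ has a zero or a pole. At its generic point, write $P_v=t^{l_v}P''_v$ with $P''_v(0)\neq0$, for each $v\in\cP$. By factorization, $[V]_\bk$ is \'etale locally the product of $[V]_\bl$ and a variety which parametrizes the roots of the $P''_v$ and the expansions there. The function $f$ is pulled back from the first factor. So is $g$, up to the unit $P''_w(0)$ in the second case. Hence, the divisor is $[C]_{\bk-\bl}$, and the divisors above it in the normalization correspond to the collisions $\nu$ of type $\bl$ from $V$ to $C$.

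Let $f_\nu\in k(C)^\times$ be the norm of the tame symbol $\pm f^{\nu(g)}/g^{\nu(f)}$, computed on $[V]_\bl$. On any variety, the divisors of the norms of the tame symbols of two functions add up to zero~\cite{Kat86}. We apply this to every $[V]_\bk$, and keep the terms supported in $\cD_0$.

For $g=h$, we obtain $\sum q^\bl\dv(f_\nu)=0$. The weight of $f_\nu$ is
\[
[k(\nu):k(C)]\big(\nu(h)\wt(f)-\nu(f)\wt(h)\big).
\]
This proves the first statement.

For $g=P_w(0)$, the symbol on $[V]_\bk$ has the extra factor $P''_w(0)^{-\nu(f)}$. So we obtain $\sum q^\bl\dv(f_\nu)=\Theta_w\dv(f)$. On $[V]_\bl$, the function $g$ has weight $-l_w$. Hence,
\[
\sum_\nu q^\bl R(C,f_\nu)=\Theta_w\dv(f)-\wt(f)\Theta_wV-q_w\frac{\partial}{\partial q_w}\dv(f)=-q_w\partial_wR(V,f).
\]
If $l_w=0$, then $f_\nu=1$. Thus, we can divide by $q_w$.
\end{proof}

The varieties $[\cC]_\bk\subset B\times\cD_\bk$, the divisors of functions, and the operators $\Theta_w$ are defined in the same way for a family of cylinders $\cC$. A general cycle $\Gamma$ meets properly all the $[\cC]_\bk$, their boundaries, and the divisors involved, as these are countably many conditions. Proper intersection and push-forward commute with taking the divisor of a function pulled back from $\cD_\bk$. So, for $\Gamma$ general, we have that
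\begin{equation}\label{eq:families}
\Theta_w(\cC\cdot\Gamma)=(\Theta_w\cC)\cdot\Gamma\quad\text{and}\quad \dv(h|_{\cC\cdot\Gamma})=\dv(h|_\cC)\cdot\Gamma,
\end{equation}
where $h$ is a coefficient of the arc which does not vanish identically on $\cC$.

\section{Boundedness of degree functions}

In this section, we prove Theorem~\ref{thm:degrees}. We keep Notation~\ref{not:setup}. We denote by $\kk$ a complete non-archimedean extension of $\cc$ whose valuation $\val$ is trivial on $\cc$. We allow $\kk=\cc$.

\begin{definition}
Let $A$ be a ring of power series over $\kk$ in finitely many variables, possibly none. Give each $q_w$ a value in $A$. A \emph{solution} for $\cP$ is a numerical function $\psi$ from the cylinders of $M$ to $A$ so that:
\begin{enumerate}
\item each coefficient of $\psi(C)$ is bounded when $c(C)$ is bounded, and
\item for every relation, the series $\psi(R(V,f))$ converges coefficientwise to zero.
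\end{enumerate}
\end{definition}

\subsection{Extension of solutions}

Write $\cP=\cP_0\sqcup\cP_1$, and choose $q_w\in\kk^\times$ for $w\in\cP_0$. We say that this choice is \emph{convergent} if the following holds for every real number $a$ and every $\bl\in\nn^{\cP_1}$. There are only finitely many $\bk\in\nn^{\cP_0}$, with $\val(q^\bk)\leq a$, for which $(\bk,\bl)$ is the total type of a chain of collisions between two cylinders with $c\leq a$.

\begin{lemma}\label{lem:convergent}
The choice is convergent in each of the following cases:
\begin{enumerate}
\item $\cP_0=\cP_{M^\circ}$ and $q_w=1$, where $M^\circ\subset M$ is an affine open set and $U=\{u\neq 0\}$ for some $u\in\cO(M^\circ)$, and
\item $\cP_0=\cP_Y$ for a $\qq$-factorial model $Y$, and $L=\sum_{w\in\cP_0}\val(q_w)w$ is ample.
\end{enumerate}
\end{lemma}

\begin{proof}
We add the formulas of Lemma~\ref{lem:bubble} along the chain and use Lemma~\ref{lem:cyl}(3). In the first case, the divisor of $u$ shows that $\sum k_ww(u)$ is bounded. In the second case, $\val(q^\bk)-L\cdot\beta$ and $k_w-w\cdot\beta$ are bounded. Since $\beta$ is effective, a bound for $L\cdot\beta$ gives a bound for $w\cdot\beta$.
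\end{proof}

\begin{lemma}\label{lem:poles}
In the first case of Lemma~\ref{lem:convergent}, every degree function $\psi$ on $M^\circ$ extends to a complex valued solution for $\cP_0$.
\end{lemma}

\begin{proof}
All the sums below are finite. Let $z_1,\dots,z_p$ generate $\cO(M^\circ)$, and let $p_i(V)\geq0$ be the order of the pole of $z_i$ along $V$. We proceed by induction on $\sum_ip_i(V)$. If the sum is zero, then $V$ is a cylinder of $M^\circ$, and $\psi(R(V,f))=0$ by Lemma~\ref{lem:branches}.

Otherwise, let $i$ be the first index with $p_i(V)>0$. Let $h_V$ be the leading coefficient of $z_i$ along $V$. It has weight $-p_i(V)\neq0$. On the disc of a collision from $V$ to $C$, each function $t^{p_j(V)}z_j$ is regular. Hence, $p_j(C)\leq p_j(V)$ for all $j$. If equality holds for all $j$, then $h_V$ is a unit with residue $h_C$. Thus, $\psi$ is already defined on $\dv(h_V)$. We define $\psi(V)$ by the equation $\psi(R(V,h_V))=0$.

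Apply Lemma~\ref{lem:reciprocity}(1) with $h=h_V$. Each relation on the right side either has smaller poles or is a multiple of $R(C,h_C)$. So $\psi$ vanishes on it, and $\psi(R(V,f))=0$. The extension is numerical by~\eqref{eq:families} and the same induction.
\end{proof}

\begin{lemma}\label{lem:extension}
Assume that the choice of $q_w\in\kk^\times$, for $w\in\cP_0$, is convergent. Then, every $\kk$-valued solution for $\cP_0$ is the constant term of a solution for $\cP$ with values in $\kk[[q_w:w\in\cP_1]]$.
\end{lemma}

\begin{proof}
We add the elements $w$ of $\cP_1$ one at a time. Let $\psi$ be the solution constructed so far. For a cylinder $z$, we set
\[
\psi'(z):=\sum_{l\geq0}\frac{q_w^l}{l!}\,\psi\big((\partial_w^lz)|_{q_w=0}\big).
\]
The coefficient of a given monomial in the variables of $\cP_1$ involves chains of collisions of bounded length. In both cases of Lemma~\ref{lem:convergent} in which we use this lemma, $d_v=0$ for $v\in\cP_0$, and we assume this from now on. Then, $c$ is bounded along the chains by~\eqref{eq:degree}. Since the choice is convergent, this coefficient converges, and it is bounded when $c(z)$ is bounded.

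The same formula makes sense for a series $z$. The identity $\partial_w^lq_w=q_w\partial_w^l+l\partial_w^{l-1}$ gives $\psi'(q_wz)=q_w\psi'(z)$. So the formula computes the linear extension of $\psi'$. By Lemma~\ref{lem:reciprocity}(2), the series $\partial_w^lR(V,f)$ is a sum of relations. Setting $q_w=0$ turns these into relations for the previous set of divisors. Hence, $\psi'(R(V,f))=0$. By~\eqref{eq:families}, we have $\partial_w^l(\cC\cdot\Gamma)=(\partial_w^l\cC)\cdot\Gamma$ for $\Gamma$ general. So $\psi'$ is numerical.
\end{proof}

We emphasize that Lemma~\ref{lem:extension} is asserted, and used, only when $d_v=0$ for every $v\in\cP_0$, that is, when $\cP_0\subset\cP_M$.

\subsection{Solutions on a smooth model}

In this subsection, $Y$ is a smooth model, open in a smooth projective variety $\overline Y$, and $\cP=\cP_Y$. Thus, $K_Y\sim_\qq\sum d_ww$. We set
\[
\widehat C:=\Big(\prod_wq_w^{C(w)}\Big)C\quad\text{and}\quad q^\beta:=\prod_wq_w^{w\cdot\beta}.
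\]
We identify curve classes with the same numbers $w\cdot\beta$. A subvariety of $Y$ gives the cylinder of arcs centered on it. Let $e_1,\dots,e_b$ be the combinations of cylinders given by cycles which form a basis of $N^*(\overline Y)_\qq$. A \emph{polarized choice} over $\kk$ is a choice
\[
q_w=a_ws^{md_w}\in\kk[[s]],
\]
where $a_w\in\kk^\times$ and $\sum\val(a_w)w$ is ample.

Let $\Delta\subset\overline Y\times Y_\infty$ be the graph of the projection. It is a family of cylinders, and $\Delta\cdot\Gamma$ is the combination of cylinders given by $\Gamma$.

\begin{proposition}\label{prop:smooth}
Fix a countable collection $\cS$ of subvarieties of $\overline Y$. Then, there are rational numbers $n_{j,\beta}(C)$, indexed by the effective classes with $K_Y\cdot\beta\geq-c_Y(C)$, with the following property. For every field $\kk$, every polarized choice over $\kk$, and every solution $\psi$ with $\cS_\Delta\subset\cS$, we have that
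\[
\psi(\widehat C)=\sum_{j=1}^b\sum_\beta n_{j,\beta}(C)\,q^\beta\,\psi(\widehat e_j).
\]
In particular, at most $b(\overline Y)$ solutions are linearly independent over $\kk((s))$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bubble}, Lemma~\ref{lem:branches}(2), and~\eqref{eq:degree}, we can write
\begin{equation}\label{eq:classical}
\Big(\prod_wq_w^{V(w)}\Big)R(V,f)=\widehat{\dv_Y(f)}-\wt(f)\widehat V+\sum_{\beta\neq0}q^\beta\,\widehat z_\beta.
\end{equation}
Here, $\beta$ is effective, and $z_\beta$ is a finite combination of cylinders with $c_Y=c_Y(V)+1+K_Y\cdot\beta$.

The jet schemes of $Y$ are equivariant towers of affine bundles over $Y$. So their $\mathbb G_m$-equivariant Chow group is $CH^*(Y)[\hbar]$. By~\cite[Theorem 2.1]{Bri97}, this module is generated by the invariant subvarieties $V$, with relations $\dv(f)=\wt(f)\hbar V$. We set $\hbar=1$. Then, $C$ is a combination of cylinders given by subvarieties of $Y$, and of elements $\dv_Y(f)-\wt(f)V$ with $c_Y(V)<c_Y(C)$. Every cycle on $\overline Y$ is rationally equivalent to a combination of the basis and of a general numerically trivial cycle $\Gamma$. We may assume that no component of $\Gamma$ lies outside $U$. Then, $\psi$ vanishes on $\widehat{\Delta\cdot\Gamma}=\Delta\cdot\Gamma$. Using~\eqref{eq:classical}, we obtain
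\[
\psi(\widehat C)=\sum_jn_j\,\psi(\widehat e_j)+\sum_{\beta\neq0}q^\beta\psi(\widehat y_\beta),
\]
where $y_\beta$ is a finite combination of cylinders with $c_Y\leq c_Y(C)+K_Y\cdot\beta$. The numbers $n_j$ and the $y_\beta$ depend only on $C$ and $\cS$.

We iterate this formula. After $i$ steps, the remainder consists of terms $q^\beta\psi(\widehat{C'})$, where $\beta$ is a sum of $i$ non-zero effective classes and $c_Y(C')\leq c_Y(C)+K_Y\cdot\beta$. The order in $s$ of such a term is at least $m(c(C')-c_Y(C))$. Hence, a fixed power of $s$ involves only cylinders $C'$ with $c(C')$ bounded. For these, the numbers $C'(w)$ and the relevant coefficients of $\psi(C')$ are bounded. Since the choice is polarized, the remainder tends to zero coefficientwise.
\end{proof}

\subsection{Change of polarization}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
We write $Y_0$ for the given resolution of $X$. We divide the proof into four steps.\\

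\textit{Step 1:} We choose the neighborhood and two polarizations.\\

Let $S$ be an affine open subset of the canonical model which contains the images of the given points, and over which $mK_X$ is trivial for some $m$. Choose an ample Cartier divisor $A$ on $X$ whose strict transform $A'$ on $X'$ is Cartier and avoids the given points. Choose an effective ample Cartier divisor $H$ on $X'$ which avoids these points, and which contains both the support of $A'$ and the complement of the preimage of $S$. Set $M^\circ=X'\setminus H$.

Let $Y_1$ be a common resolution of $Y_0$ and $X'$. The varieties $X$ and $X'$ are $\qq$-factorial. So, by subtracting exceptional divisors from large multiples of pull-backs, we find ample divisors $L_1$ and $L_2$ on $Y_1$ so that:
\begin{enumerate}
\item the push-forward of $L_1$ to $X'$ is a positive multiple of $H$, and
\item the push-forward of $L_2$ to $Y_0$ is ample, and its push-forward to $X$ is a positive multiple of $A$.
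\end{enumerate}
We restrict everything over $S$, and we take $M=X'$. Let $U\subset M^\circ$ be a principal open set, \'etale over $\mathbb A^n$, over which all these varieties are isomorphic. Then, $\cP_X=\cP_{X'}$. We have $d_w=0$ on this set, and $d_w>0$ on the rest of $\cP_{Y_1}$. Consider the fields
\[
\kk_0={\rm Frac}\,\cc[[T_1,T_2]],\qquad \kk_1=\cc((T_2))((T_1)),\qquad \kk_2=\cc((T_1))((T_2)).
\]
For $i\in\{1,2\}$, the field $\kk_i$ contains $\kk_0$ and carries the $T_i$-adic valuation. For $w\in\cP_{Y_1}$, set
\begin{equation}\label{eq:choice}
q_w=T_1^{w(L_1)}\,T_2^{w(L_2)}\,s^{md_w}.
\end{equation}
This is a polarized choice over both $\kk_1$ and $\kk_2$, and $q_w=1$ for $w\in\cP_{M^\circ}$.\\

\textit{Step 2:} We turn degree functions into solutions over $\kk_1$.\\

Suppose that $M^\circ$ has $r$ linearly independent degree functions. By Lemma~\ref{lem:poles} and Lemma~\ref{lem:extension}, they extend to solutions for $\cP_{Y_1}$, which are complex power series in the variables $q_w$ with $w\notin\cP_{M^\circ}$. We substitute~\eqref{eq:choice}. This is allowed, because each of these $q_w$ has either a positive power of $s$, or no power of $s$ and a positive power of $T_1$. We obtain solutions $\psi_1,\dots,\psi_r$ with values in $\kk_1[[s]]$. Setting $s=0$ and then $T_1=0$ recovers the degree functions. Hence, the $\psi_i$ are linearly independent over $\kk_1((s))$. For each family $\cC$, we fix a collection $\cS_\cC$ which works for all of them.\\

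\textit{Step 3:} We produce $r$ solutions over $\kk_2$.\\

Apply Proposition~\ref{prop:smooth} to $Y_1$ and $\cS=\cS_\Delta$. After substituting~\eqref{eq:choice}, it gives a vector $v(C)\in\kk_0((s))^b$ for each cylinder $C$, so that
\[
\psi_i(C)=\sum_jv(C)_j\,\psi_i(\widehat e_j).
\]
The entries of $v(\widehat C)$ lie in $s^{-mc_{Y_1}(C)}\cc[[T_1,T_2]][[s]]$. By~\eqref{eq:classical}, the series $v(R(V,f))$ has bounded order in $s$. It converges coefficientwise to a vector over $\kk_0$, and the limit is the same in $\kk_1$ and in $\kk_2$.

Let $\Lambda\subset\kk_0((s))^b$ be the sum of the following two modules. The first is the $\kk_0[[s]]$-span of the vectors $v(C)$. The second is the $\kk_0((s))$-span of the vectors $v(R(V,f))$ and $v(\cC\cdot\Gamma)$, where $\Gamma$ is numerically trivial and general with respect to $\cS_\cC$. A torsion-free module of finite rank over a complete discrete valuation ring is the direct sum of a free module and a divisible module~\cite[Theorem 20]{Kap69}. So we can write
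\[
\Lambda\simeq\kk_0[[s]]^p\oplus\kk_0((s))^{p'}.
\]
Each $\psi_i$ defines a homomorphism $\Lambda\to\kk_1[[s]]$, which must vanish on the divisible summand. Hence, $p\geq r$.

Let $\lambda_1,\dots,\lambda_p$ be the coordinates on the free summand, extended to linear forms on $\kk_0((s))^b$. The functions $\lambda_j\circ v$ take values in $\kk_0[[s]]\subset\kk_2[[s]]$. They are numerical and they vanish on the relations. Their coefficients are bounded when $c(C)$ is bounded, by Lemma~\ref{lem:cyl}(3) and the shape of $v(\widehat C)$. Thus, they are solutions over $\kk_2$. The vectors $v(C)$ generate $\Lambda$ modulo its divisible summand. So these solutions remain linearly independent modulo $s$.\\

\textit{Step 4:} We descend to $Y_0$.\\

Setting $s=0$ kills $q_w$ exactly when $w$ is exceptional over $X$. So we obtain $p$ linearly independent $\kk_2$-valued solutions for $\cP_X$. The divisor $\sum_{w\in\cP_X}\val(q_w)w$ is a positive multiple of $A$. By Lemma~\ref{lem:convergent} and Lemma~\ref{lem:extension}, the solutions extend to $\cP_{Y_0}$. We substitute~\eqref{eq:choice} again, which is a polarized choice for $Y_0$ over $\kk_2$. The resulting $p$ solutions are linearly independent modulo $s$. By Proposition~\ref{prop:smooth}, we conclude that $r\leq p\leq b(Y_0)$.
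\end{proof}

\section{Fundamental groups of hyperquotient points}

In this section, we construct a degree function for each sector. Then, we prove Theorem~\ref{thm:sectors} and Theorem~\ref{thm:groups}. A cylinder $C$ centered in the hyperquotient locus lifts uniquely to a twisted arc of the canonical stack~\cite{Yas04}. The closed point of the lift is a point $\iota(C)$ of the inertia stack.

\begin{proposition}\label{prop:local}
Let $M$ be an affine terminal variety with $K_M\sim_\qq0$, and let $F$ be a sector of $M$. Then, there is a non-zero degree function $\psi_F$ on $M$ which vanishes on $C$ unless $\iota(C)$ is the generic point of $F$.
\end{proposition}

\begin{proof}
The function will be the degree of a cone in a space of twisted jets. We proceed in five steps.\\

\textit{Step 1:} We lift cylinders and branches to a chart.\\

Represent the sector by a chart $\widetilde M/G\to M$, an element $g$ of order $r$, and a component of $\widetilde M^g$ with generic point $\eta$. We shrink $\widetilde M$ to a $g$-invariant neighborhood of $\eta$. Then, $\widetilde M$ is cut out by semi-invariant equations $\Phi_1,\dots,\Phi_p$ in an invariant open subset of $\mathbb A^{n+p}$, on which $g$ acts diagonally. Let $e^{2\pi i\theta_a}$ and $e^{2\pi i\rho_i}$ be the characters of the coordinates and of the equations, with $\theta_a,\rho_i\in[0,1)$. Let $T_0$ be the scheme of series
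\[
x_a=\sum_{j\in\theta_a+\nn}x_{a,j}t^j
\]
centered in this open subset. Write $\Phi_i(x)=\sum_j\Phi_{i,j}t^j$. For $N\in\nn\cup\{\infty\}$, let $T_N\subset T_0$ be given by $\Phi_{i,j}=0$ for $j<N$. Let $e(x)$ be the smallest order of a maximal minor of $d\Phi$ along $x$.

The twisted arcs $T_\infty$ are the formal sections of a scheme of finite type over the $t$-line, and they map to $M_\infty$. A cylinder $V$ has finitely many \emph{lifts} $\widetilde V\in T_\infty$. Their residue fields are finite over $k(V)$, and Lemma~\ref{lem:cyl}(1) holds for them. We define branches of lifts as before.

Let $\nu$ be a branch of $V$ at $C$, with completed valuation ring $R$. By Lemma~\ref{lem:branches}(2), its disc maps to the smooth locus of $M$ away from $t=0$. The chart is \'etale over this locus. Let $\widetilde C$ be a lift of $C$, and replace $R$ with the unramified extension given by a factor of $k(\nu)\otimes_{k(C)}k(\widetilde C)$. By the lemmas of Hensel and Abhyankar, $\widetilde C$ extends uniquely to an equivariant map $\Spec R[[t^{1/r}]]\to\widetilde M$ over the disc. Hence, the coefficient of $C$ in $\dv_M(f)$ equals
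\begin{equation}\label{eq:lift}
\sum_{\widetilde V}\sum_{\widetilde\nu}\,[k(\widetilde\nu):k(\widetilde C)]\,\widetilde\nu(f),
\end{equation}
where $\widetilde\nu$ runs over the branches of $\widetilde V$ at $\widetilde C$.\\

\textit{Step 2:} We thicken the lifts to subvarieties of finite codimension in $T_0$.\\

Let $\widetilde V_l$ be the closure of the truncation of $\widetilde V$ modulo $t^l$. For $l\gg0$ and $N\gg l$, set
\[
\Sigma_N:=\{x\in T_N\mid x\bmod t^l\in\widetilde V_l\}.
\]
We use Hensel's lemma as in~\cite[Lemma 4.1]{DL99}. On a locus where $e(x)$ is constant and small compared with $l$ and $N-l$, the coefficients $\Phi_{i,j}$, for $j\geq N$, can be prescribed freely without changing $x$ modulo $t^l$. Thus, $\Sigma_N$ is smooth at the point $\widetilde V$, and these coefficients cut out the closure of $\widetilde V$ transversally there. Let $\widetilde V[N]$ be the component of $\Sigma_N$ through $\widetilde V$. It does not depend on $l$. By the change of variables formula and adjunction, we have that
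\begin{equation}\label{eq:codim}
\codim(\widetilde V[N],T_0)=pN+c(V)+c_0,
\end{equation}
where $c_0$ depends only on the chart (cf.~\cite{EM04,NS22}).

Let $I$ be the ideal of $\widetilde M$, and let $J$ be generated by $I$ and the maximal minors. Since $\widetilde M$ is klt, inversion of adjunction~\cite{EM04} shows that $(\mathbb A^{n+p},I^pJ^\delta)$ is log canonical near $\widetilde M$ for some $\delta>0$. For an irreducible subset of finite codimension in $T_0$, the log discrepancy of the associated valuation is at most the codimension plus $\sum\theta_a$~\cite{DL02,Yas04}. Hence, for $e_0\leq N$, we have that
\begin{equation}\label{eq:degenerate}
\codim\big(\{x\in T_N\mid e(x)\geq e_0\},T_0\big)\geq pN+\delta e_0-n-p.
\end{equation}\\

\textit{Step 3:} We describe the divisors on $\widetilde V[N]$.\\

Let $\varphi$ be a homogeneous polynomial which does not vanish at $\widetilde V$. After multiplying it by another one, we may assume that $\Sigma_N\setminus\{\varphi=0\}\subset\widetilde V[N]$. We claim that, for $l\gg0$ and $N\gg l$, the set $\Sigma_N\cap\{\varphi=0\}$ has larger codimension than $\widetilde V[N]$. We also claim that its components of codimension exactly one more are the $\widetilde C[N]$, where $\widetilde C$ lies in the closure of $\widetilde V$, $c(C)=c(V)+1$, and $\varphi(\widetilde C)=0$.

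By~\eqref{eq:degenerate}, we may ignore the locus $e(x)\geq e_0$, for some $e_0$ which depends only on $c(V)$. For each value $e<e_0$, consider the set
\[
\{x\in T_\infty\mid e(x)=e,\ \varphi(x)=0,\ x\bmod t^l\in\widetilde V_l\}.
\]
It has finitely many components, and their generic points are lifts of cylinders. These sets decrease with $l$, and a proper closed subset of a component has larger $c$. So the components with $c\leq c(V)+1$ are eventually independent of $l$. Therefore, they lie in the closure of $\widetilde V$. By Lemma~\ref{lem:branches}(1), they have $c=c(V)+1$. The claim follows from Hensel's lemma and~\eqref{eq:codim}.

By Lemma~\ref{lem:branches}(1), none of the finitely many points $\widetilde C$ specializes to another. So, for $l\gg0$, each of them lies in only one of the $\widetilde C[N]$.\\

\textit{Step 4:} We compute the multiplicities.\\

Let $a$ be a homogeneous factor of $\varphi$ which vanishes at one of these points $\widetilde C$. By Step 3, the divisor of $a$ on $\widetilde V[N]$ equals $\mu\,\widetilde C[N]$ near $\widetilde C$, for some $\mu>0$. We claim that
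\begin{equation}\label{eq:mu}
\mu=\sum_{\widetilde\nu}\,[k(\widetilde\nu):k(\widetilde C)]\,\widetilde\nu(a),
\end{equation}
where $\widetilde\nu$ runs over the branches of $\widetilde V$ at $\widetilde C$.

Take $N'\gg N$, and let $T'\subset T_0$ be given by $\Phi_{i,j}=0$ for $j\geq N'$. At the point $\widetilde C$, the scheme $T'$ is formally smooth over the space of truncations modulo $t^N$. Let $A$ be the completed local ring of $\widetilde V[N]\cap T'$ at $\widetilde C$. Let $\underline\Phi$ be the finite sequence of the $\Phi_{i,j}$ with $N\leq j<N'$. The ring $A/(\underline\Phi)$ is a quotient of the completed local ring of $T_\infty$, so $A$ is Noetherian. It is formally smooth over a local ring of the truncation of $\widetilde V[N]$. In particular, it is equidimensional. The sequence $\underline\Phi$ is a regular system of parameters on $\widetilde C[N]\cap T'$. Hence, $(a,\underline\Phi)$ is a system of parameters of $A$, of multiplicity $\mu$.

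We compute this multiplicity in the other order. A one-dimensional prime $\mathfrak p$ of $A$ which contains $\underline\Phi$ gives a proper generization of $\widetilde C$ in $\Sigma_N\cap T_\infty$. It has $c\leq c(V)$ by Lemma~\ref{lem:branches}(1), so it equals $\widetilde V$ by Step 3. Thus, these primes correspond to the finitely many branches $\widetilde\nu$. The normalization of $A/\mathfrak p$ is the completed valuation ring $R$ of $\widetilde\nu$. By the associativity formula for multiplicities, it remains to show that $\underline\Phi$ is a regular system of parameters of $A_\mathfrak p$.

The ring $A_\mathfrak p$ is regular, since $\widetilde V[N]$ is smooth at $\widetilde V$. The disc of $\widetilde\nu$ meets the singular locus of $\widetilde M$ only along $t=0$. So its ideal of maximal minors contains $\epsilon^kt^{e(\widetilde V)}$ for some $k$, where $\epsilon$ is a uniformizer of $R$. Fix a coefficient $\Phi_{i,j}$ in $\underline\Phi$. By Cramer's rule and averaging, there is an equivariant vector field $\xi$ along the disc, divisible by $t^l$, with
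\[
d\Phi_i(\xi)=\epsilon^kt^j\quad\text{and}\quad d\Phi_{i'}(\xi)=0\ \text{ for } i'\neq i.
\]
It is tangent to $\widetilde V[N]$ and to $T'$, so it defines a derivation $A\to R$. This derivation is non-zero on $\Phi_{i,j}$ and vanishes on the other members of $\underline\Phi$. Hence, $\underline\Phi$ is linearly independent in $\mathfrak pA_\mathfrak p/\mathfrak p^2A_\mathfrak p$. This proves~\eqref{eq:mu}.\\

\textit{Step 5:} We define the degree function.\\

The truncation of $\widetilde V[N]$ modulo $t^N$ is a cone over a closed subset of $\widetilde M^g$. If this subset does not contain $\eta$, set $\deg\widetilde V[N]=0$. Otherwise, $\eta$ is its generic point. Then, let $h(z)$ be the Hilbert series of the fiber over $\eta$, let $d$ be its dimension, and set
\[
\deg\widetilde V[N]:=\lim_{z\to1}(1-z)^dh(z)>0.
\]
By B\'ezout's theorem, the divisor of a homogeneous function $f$ on $\widetilde V[N]$ has degree $\wt(f)\deg\widetilde V[N]$. By Step 3, the next $p$ equations cut out $\widetilde V[N+1]$ in $\widetilde V[N]$ with no other component, and by Step 2 the multiplicity is one. Hence, the number
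\[
\psi_F(V):=\prod_{j=1}^{N-1}\frac{\prod_a(j+\theta_a)}{\prod_i(j+\rho_i)}\cdot\sum_{\widetilde V}\deg\widetilde V[N]
\]
is independent of $N\gg0$. Write $f$ as a quotient of two homogeneous polynomials, and take $\varphi$ divisible by both. Then, Step 3, \eqref{eq:lift}, and~\eqref{eq:mu} give $\psi_F(\dv_Mf)=\wt(f)\psi_F(V)$.

A family $\cC$ over $B$ can be lifted and thickened in the same way. For $\Gamma$ general, $\psi_F(\cC\cdot\Gamma)$ is a multiple of the intersection number of $\Gamma$ with a power of $\cO(1)$ on the projectivized fibers over $\eta$. So $\psi_F$ is numerical.

Finally, some component of $T_N$ contains the constant arc at $\eta$. It has codimension at most $pN$. By~\eqref{eq:degenerate}, the value of $e$ at its generic point is bounded independently of $N$. So, for $N\gg0$, it is the thickening of a lift $\widetilde V$ centered at $\eta$. Then, $\psi_F(V)>0$.
\end{proof}

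\begin{proof}[Proof of Theorem~\ref{thm:sectors}]
Choose a closed point in the image of each sector of $X'$. Let $M^\circ$ be the neighborhood of these points given by Theorem~\ref{thm:degrees}. The degree functions $\psi_F$ on $M^\circ$ are non-zero and have disjoint supports. So they are linearly independent, and there are at most $b(Y)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $G=\pi_1^{\rm reg}(X';x)$, and let $\widetilde M/G$ be a chart at $x$. A Weil divisor $D$ on $X'$ is $\qq$-Cartier, so it defines a line bundle on the canonical stack. The eigenvalue of the inertia on this line bundle is constant on each sector. If $D$ has index $r$ at $x$, then $G$ acts on the fiber through a character with $r$ values. Hence, $r\leq b$ by Theorem~\ref{thm:sectors}.

A log canonical local complete intersection of dimension $n$ has embedding dimension at most $2n$~\cite{EM04}. Let $g\in G$ have order $r$, and let $F$ be a component of $\widetilde M^g$. Each $k\in(\zz/r)^\times$ gives a sector $(g^k,F)$. A sector determines the multiset of eigenvalues on the tangent space at a general point. The eigenvalues of $g$ generate the $r$-th roots of unity, so at most $(2n)!$ values of $k$ give the same multiset. Hence, $|(\zz/r)^\times|\leq(2n)!\,b$. Thus, $G$ is a finite subgroup of ${\rm GL}_{2n}(\cc)$ whose exponent is bounded in terms of $n$ and $b$. By Jordan's theorem, so is its order.
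\end{proof}

\section{Termination of flops}

In this section, we prove Theorem~\ref{thm:flops}. We use two results. First, minimal log discrepancies are lower semicontinuous on closed points and are bounded above by the dimension~\cite[Theorem 1.1 and Corollary 1.4]{Lan26}. Second, by the argument of~\cite{Sho04}, a sequence of klt flips terminates if lower semicontinuity holds on each term and the minimal log discrepancies along the flipping loci lie in a finite set.

\begin{proof}[Proof of Theorem~\ref{thm:flops}]
Let $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ be a sequence of $D$-flops, and let $Y$ be a resolution of $X$. Each $X_i$ is a minimal model. We claim that every Weil divisor on $X_i$ has index at most $b(Y)$ at every point of the flopping locus. In the first case, this is Theorem~\ref{thm:groups}. In the second case, a divisor of index $r$ at a point gives $r$ non-zero degree functions with disjoint supports on the neighborhood of Theorem~\ref{thm:degrees}. So $r\leq b(Y)$.

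Choose a small rational number $\epsilon>0$ for which $(X,\epsilon D)$ is klt. The sequence consists of $(K_X+\epsilon D)$-flips. By the claim, the log discrepancies of the divisors centered in the flopping loci have bounded denominators. Hence, the minimal log discrepancies along these loci lie in a finite set, and the sequence terminates.
\end{proof}

\section{Examples}

In this section, we show that flops do create sectors, and that Theorem~\ref{thm:sectors} needs the canonical divisor to be nef.

\begin{example}\label{ex:flop}
Let $m\geq3$, and let $\mathbb G_m$ act on $\mathbb A^{m+2}$ with weights $(1,\dots,1,-1,1-m)$. The two geometric quotients are related by a flop over the affine quotient $S$. One of them is the total space of $\cO(-1)\oplus\cO(1-m)$ over $\mathbb P^{m-1}$, which is smooth. The other has a terminal point of type
\[
\tfrac{1}{m-1}(1,\dots,1,-1).
\]
This point gives $m-2$ sectors. They account for the cohomology lost when $\mathbb P^{m-1}$ is replaced by a rational curve. To obtain minimal models, compactify $S$ without adding singular points, and take a double cover branched along a general sufficiently ample divisor.
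\end{example}

\begin{example}
Let $r\geq3$, and let $Y_r$ be the bundle of lines in $\cO\oplus\cO(-1)\oplus\cO(-r)$ over $\mathbb P^2$. Then, $b(Y_r)=9$. The section given by the first summand has a small toric modification, which is $K$-positive. It produces a projective $\qq$-factorial terminal variety with a point of type $\frac1r(1,1,1,-1)$. This variety has $r$ sectors and is isomorphic to $Y_r$ in codimension one. Thus, the Betti numbers of a smooth projective variety do not bound the fundamental groups on all of its small terminal modifications.
\end{example}

\end{document}
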